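# Attainable lower spectra via binary digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji, Chen, Rutar and Wang showed that the functions $\varphi(\theta)=(1-\theta)\dim_{\mathrm L}^\theta F$, for non-empty $F\subset\mathbb R^d$, are exactly the non-negative solutions of
$$\varphi(\theta)\le\varphi(\lambda\theta)-\theta\varphi(\lambda)\le(1-\theta)d,\qquad \lambda,\theta\in(0,1).$$
We give a short, self-contained proof. The set realizing $\varphi$ is a Cartesian power of an explicit subset of $[0,1]$, in which the position of the leading binary digit decides which later digits are free.

The same construction prescribes the lower and Assouad spectra simultaneously, which answers a question of those authors.

## 1. Introduction

Let $F$ be a non-empty subset of $\mathbb R^d$. Write $B(x,r)$ for a closed ball, and $N_r(E)$ for the smallest size of a cover of $E$ by such balls of radius $r$. The *lower spectrum* and the *Assouad spectrum* of $F$ at $\theta\in(0,1)$ are
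$$\dim_{\mathrm L}^\theta F=\sup\Bigl\{s\ge0:\exists C>0\ \forall r\in(0,1)\ \inf_{x\in F}N_r(F\cap B(x,r^\theta))\ge C(r^\theta/r)^s\Bigr\},$$
$$\dim_{\mathrm A}^\theta F=\inf\Bigl\{s\ge0:\exists C>0\ \forall r\in(0,1)\ \sup_{x\in F}N_r(F\cap B(x,r^\theta))\le C(r^\theta/r)^s\Bigr\}.$$
Requiring the covering balls to be centred in $F$ would only affect the constant $C$.

These spectra are due to Fraser and Yu [4]. Rutar [6] determined which functions are Assouad spectra. Banaji, Chen, Rutar and Wang [1] did the same for lower spectra, and the purpose of this note is to simplify their proof.

### 1.1. Binary digits and classification

The result in question is [1, Theorem A].

**Theorem A.** *Fix $d\in\mathbb N$. A function $\varphi\colon(0,1)\to[0,d]$ has the form $\theta\mapsto(1-\theta)\dim_{\mathrm L}^\theta F$ for some $F\subset\mathbb R^d$ precisely when*
$$\varphi(\theta)\le\varphi(\lambda\theta)-\theta\varphi(\lambda)\le(1-\theta)d\qquad\text{for all }\lambda,\theta\in(0,1).\tag{1.1}$$
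*In that case one can take $F=K^d$ with $K\subset[0,1]$ compact.*

The set $K$ consists of $0$ and the numbers with a binary expansion obeying one rule: if the first $1$ is in place $k$, then later $1$s occur only in places where the sequence $n\mapsto\lfloor n\varphi(k/n)/d\rfloor$ increases.

The proof in [1] follows the method of Orgoványi and Rutar [5] and first classifies two-scale branching functions. In one direction, packing numbers are regularized using a superadditive hull and a Lipschitz minorant. In the other, uniform subsets of $\mathbb R^d$ are constructed, rescaled and placed in a separated arrangement. Both steps hold up to an equivalence relation, and a continuity argument then shows that this relation preserves the spectrum.

Three observations make these steps unnecessary.

1. Along the curve $R=r^\theta$, a constant factor in $R$ can be traded for a constant factor in $r$, where it is harmless. This replaces the regularization, the equivalence relation and the continuity argument.
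2. At integer scales, the inequalities (1.1) survive rounding down with no error. They can therefore be read as exact statements about numbers of free digits on the line.
3. Up to a logarithmic factor, the origin is the thinnest point of $K$ at every pair of scales. Hence no part of $K$ has to be separated from the rest.

The shape of the example comes from [1, §2.3 and §3.2]: pieces of size $2^{-k}$, branching according to $u\mapsto u\varphi(k/u)$, accumulate at the origin. So does the use of superadditivity to bound their covering numbers from below. Sets defined by digit restrictions are classical; see [2, Chapter 1]. For necessity we use the covering argument in the proof of [4, Theorem 3.10] and the packing argument of Chen, Wu and Chang [3, Proposition 2.1]. A form of the first observation already appears in [3, Lemma 2.3]. No result from these works is assumed below.

Necessity is proved in §2 and sufficiency in §3. We do not reprove the separate classifications in [1] of branching functions and of the spectra of uniform sets.

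### 1.2. An additional classification result

The rule defining $K$ can be varied with the leading digit. In §4, which is not needed for Theorem A, we use this to prescribe both spectra at once. Throughout, "decreasing" is meant in the weak sense.

**Theorem B.** *Fix $d\in\mathbb N$ and $\varphi_{\mathrm L},\varphi_{\mathrm A}\colon(0,1)\to[0,d]$, with $\varphi_{\mathrm A}$ decreasing. Suppose that*
$$\varphi_{\mathrm L}(\theta)\le\psi(\lambda\theta)-\theta\psi(\lambda)\le\varphi_{\mathrm A}(\theta)\le(1-\theta)d\tag{1.2}$$
*for both $\psi\in\{\varphi_{\mathrm L},\varphi_{\mathrm A}\}$ and all $\lambda,\theta\in(0,1)$. Then some compact $F\subset\mathbb R^d$ satisfies*
$$(1-\theta)\dim_{\mathrm L}^\theta F=\varphi_{\mathrm L}(\theta)\quad\text{and}\quad(1-\theta)\dim_{\mathrm A}^\theta F=\varphi_{\mathrm A}(\theta)\qquad\text{for all }\theta\in(0,1).$$

This answers the first question in [1, §1.3] affirmatively. The conditions are noted there to be necessary. That question assumes that $\varphi_{\mathrm A}$ is $d$-Lipschitz and tends to $0$ at $1$, which gives the last inequality in (1.2). The case $\varphi_{\mathrm L}=0$ is the existence part of [6, Theorem A].

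## 2. Two-scale covering numbers

Logarithms are to base $2$, and implicit constants never depend on the scales or the centres of balls. A set is *$\delta$-separated* if its distinct points are at distance at least $\delta$.

### 2.1. A normalized limit

For a non-empty set $F\subset\mathbb R^d$ and $u,v\in\mathbb R$, put
$$\gamma(u,v)=\log\inf_{x\in F}N_{2^{-u}}\bigl(F\cap B(x,2^{-v})\bigr).$$
This is finite, non-negative and decreasing in $v$. For $w\le u$, a ball of radius $2^{-w}$ can be covered by $O(2^{d(u-w)})$ balls of radius $2^{-u}$, so
$$0\le\gamma(u,v)-\gamma(w,v)\le d(u-w)+O(1).\tag{2.1}$$

**Lemma 2.1.** *For $\theta\in(0,1)$ and any bounded real functions $a$ and $b$,*
$$(1-\theta)\dim_{\mathrm L}^\theta F=\liminf_{u\to\infty}\frac{\gamma\bigl(u+a(u),\,\theta u+b(u)\bigr)}{u}.$$

*Proof.* An exponent $s$ is admissible in the definition of $\dim_{\mathrm L}^\theta F$ exactly when $\gamma(u,\theta u)-s(1-\theta)u$ is bounded below on $u>0$. This gives the case $a=b=0$.

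In general, (2.1) allows us to assume that $a=0$. If $b$ is constant, put $u'=u+b/\theta$. Then $\gamma(u,\theta u+b)=\gamma(u',\theta u')+O(1)$ by (2.1), and $u'/u\to1$, so the formula holds. A bounded $b$ lies between two constants, and the formula follows by monotonicity in the second variable. ∎

### 2.2. Necessity of the inequalities

**Proposition 2.2.** *The function $\varphi(\theta)=(1-\theta)\dim_{\mathrm L}^\theta F$ satisfies (1.1).*

*Proof.* Fix $\lambda,\theta\in(0,1)$. For $u>0$, put $w=\theta u$ and $v=\lambda\theta u$. Dividing (2.1) by $u$ and taking lower limits gives
$$\varphi(\lambda\theta)\le\theta\varphi(\lambda)+(1-\theta)d.$$

Next, let $x\in F$ and let $Y$ be a maximal $5\cdot2^{-w}$-separated subset of $F\cap B(x,2^{-v})$. The balls of radius $5\cdot 2^{-w}$ centred in $Y$ cover this set, so $\log\#Y\ge\gamma(w,v)-O(1)$ by (2.1). The balls $B(y,2^{-w})$ with $y\in Y$ lie in $B(x,2^{1-v})$, and no ball of radius $2^{-u}$ meets two of them. Hence
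$$\gamma(u,v-1)\ge\gamma(w,v)+\gamma(u,w)-O(1).$$
Dividing by $u$ and applying Lemma 2.1 gives $\varphi(\lambda\theta)\ge\theta\varphi(\lambda)+\varphi(\theta)$. ∎

## 3. Sets with prescribed lower spectrum

In this section $\varphi\colon(0,1)\to[0,d]$ is any solution of (1.1).

### 3.1. Choosing the digits

Set $\varphi(1)=0$. Then (1.1) holds for all $\lambda,\theta\in(0,1]$: the case $\theta=1$ is trivial, and the case $\lambda=1$ is the inequality between its outer terms.

For $0<v\le u$, let $f(u,v)=u\varphi(v/u)/d$. Taking $\theta=w/u$ and $\lambda=v/w$ in (1.1) and multiplying by $u/d$, we get
$$0\le f(u,w)\le f(u,v)-f(w,v)\le u-w\qquad(0<v\le w\le u).\tag{3.1}$$
Let $h=\lfloor f\rfloor$. The floor function is increasing, superadditive and commutes with adding integers. So for integers $1\le k\le m\le n$,
$$0\le h(n,m)\le h(n,k)-h(m,k)\le n-m.\tag{3.2}$$

In particular, $n\mapsto h(n,k)$ starts at $h(k,k)=0$ and grows in steps of $0$ or $1$. Its set of jumps $A_k=\{n>k:h(n,k)>h(n-1,k)\}$ therefore satisfies
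$$\#\bigl(A_k\cap(m,n]\bigr)=h(n,k)-h(m,k)\qquad(k\le m\le n).\tag{3.3}$$
Define
$$E_k=\Bigl\{2^{-k}+\sum_{j\in S}2^{-j}:S\subset A_k\Bigr\},\qquad K=\{0\}\cup\bigcup_{k\ge1}E_k.\tag{3.4}$$
Each $E_k$ is a compact subset of $[2^{-k},2^{1-k}]$, so $K$ is compact.

**Lemma 3.1.** *Let $1\le m\le n$ be integers and let $M=2^{h(n,m)}$.*

*(i) For every $x\in K$, the set $K\cap B(x,2^{1-m})$ has a $2^{-n}$-separated subset of size $M$.*

*(ii) The set $K\cap B(0,2^{-m})$ can be covered by $(n+1)M$ closed intervals of length $2^{-n}$.*

*Proof.* (i) Suppose first that $x\in E_k$ with $k\le m$, and vary the digits of $x$ in the places $A_k\cap(m,n]$. By (3.2) and (3.3), this produces at least $M$ points of $E_k$. They lie within $2^{-m}$ of $x$, and any two differ by a non-zero multiple of $2^{-n}$.

Every other $x\in K$ lies in $[0,2^{-m}]$. It is thus within $2^{-m}$ of the point $2^{-m}\in E_m$, to which the first case applies.

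(ii) The set lies in $[0,2^{-n}]\cup E_m\cup\dots\cup E_n$. Fixing the digits up to place $n$ confines a number to a closed interval of length $2^{-n}$. So for $m\le k\le n$, the set $E_k$ is covered by $2^{h(n,k)}$ such intervals. Finally, $h(n,k)\le h(n,m)-h(k,m)\le h(n,m)$ by (3.2). ∎

### 3.2. Computing the spectrum

*Proof of Theorem A.* Necessity is Proposition 2.2. For sufficiency, let $F=K^d$ and $c=1+\log\sqrt d$. We apply Lemma 3.1 in each coordinate.

By (i), for every $x\in F$ the set $F\cap B(x,2^{c-m})$ has a $2^{-n}$-separated subset of size $M^d$. By (ii), the set $F\cap B(0,2^{-m})$ is covered by $(n+1)^dM^d$ cubes of side $2^{-n}$. Therefore
$$\gamma(n+2,\,m-c)\ge d\,h(n,m),\qquad\gamma(n-c,\,m)\le d\,h(n,m)+d\log(n+1).\tag{3.5}$$

Fix $\theta\in(0,1)$. For large $u$, take $m=\lfloor\theta u\rfloor$ and $n=\lfloor m/\theta\rfloor$, so that $m=\theta u+O(1)$ and $n=u+O(1)$. Since $f$ is $1$-Lipschitz in its first variable by (3.1),
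$$d\,h(n,m)=d\,f(m/\theta,m)+O(1)=u\varphi(\theta)+O(1).\tag{3.6}$$
Now divide (3.5) by $u$ and apply Lemma 2.1. The first inequality gives $(1-\theta)\dim_{\mathrm L}^\theta F\ge\varphi(\theta)$, and the second gives the reverse. ∎

## 4. Joint lower and Assouad spectra

Define $\overline\gamma$ in the same way as $\gamma$, with a supremum over $x\in F$ in place of the infimum. It is also decreasing in $v$ and satisfies (2.1). The proof of Lemma 2.1 thus gives the same formula with $\dim_{\mathrm A}^\theta$, $\overline\gamma$ and $\limsup$.

*Proof of Theorem B.* Extend $\varphi_{\mathrm L}$ and $\varphi_{\mathrm A}$ by $0$ at $1$. Since (1.2) implies $\varphi_{\mathrm L}\le\varphi_{\mathrm A}$, it remains valid for $\lambda,\theta\in(0,1]$. Form $f_{\mathrm L},h_{\mathrm L}$ and $f_{\mathrm A},h_{\mathrm A}$ as in §3.1. For both $f\in\{f_{\mathrm L},f_{\mathrm A}\}$,
$$0\le f_{\mathrm L}(u,w)\le f(u,v)-f(w,v)\le f_{\mathrm A}(u,w)\le u-w\qquad(0<v\le w\le u).$$
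So for both $h\in\{h_{\mathrm L},h_{\mathrm A}\}$, the sequence $n\mapsto h(n,k)$ grows in steps of $0$ or $1$. Both functions $h$ are decreasing in the second variable: for $h_{\mathrm L}$ this follows from the last display, and for $h_{\mathrm A}$ it holds because $\varphi_{\mathrm A}$ is decreasing.

Let $A_k$ be the set of jumps of $h_{\mathrm A}(\cdot,k)$ if $3$ divides $k$, and of $h_{\mathrm L}(\cdot,k)$ otherwise. In either case, rounding the last display gives
$$h_{\mathrm L}(n,m)\le\#\bigl(A_k\cap(m,n]\bigr)\le h_{\mathrm A}(n,m)+1\qquad(k\le m\le n).\tag{4.1}$$
Define $K$ by (3.4) and let $F=K^d$.

Let $m$ be a positive multiple of $3$ and let $n\ge m+2$. Write $M_{\mathrm L}=2^{h_{\mathrm L}(n,m)}$ and $M_{\mathrm A}=2^{h_{\mathrm A}(n,m)}$. In the following four estimates, the covering intervals are closed and have length $2^{-n}$.

1. By (4.1), the proof of Lemma 3.1 (i) applies unchanged with $M=M_{\mathrm L}$.

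2. The ball $B(2^{-m-1},2^{-m-3})$ is centred in $K$ and meets $K$ only in $E_{m+1}\cup E_{m+2}$. Both of these pieces are built from $h_{\mathrm L}$, so together they are covered by $2M_{\mathrm L}$ intervals.

3. The piece $E_m\subset B(0,2^{1-m})$ is built from $h_{\mathrm A}$, so it has a $2^{-n}$-separated subset of size $M_{\mathrm A}$.

4. For every $x\in K$, the set $K\cap B(x,2^{-m})$ is covered by $9nM_{\mathrm A}$ intervals. Indeed, for $k\le m$, truncating a point of $E_k\cap B(x,2^{-m})$ after place $m$ gives a multiple of $2^{-m}$ in $[x-2^{1-m},x+2^{-m}]$. There are at most four such multiples. By (4.1), each has at most $2M_{\mathrm A}$ continuations up to place $n$, so $8M_{\mathrm A}$ intervals suffice for this $k$. For $m<k\le n$, all of $E_k$ is covered by $2^{h_{\mathrm A}(n,k)+1}\le2M_{\mathrm A}$ intervals. The rest of $K$ lies in $[0,2^{-n}]$.

Taking products as in (3.5), we obtain
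$$\gamma(n+2,m-c)\ge d\,h_{\mathrm L}(n,m),\qquad\gamma(n-c,m+3)\le d\,h_{\mathrm L}(n,m)+d,$$
$$\overline\gamma(n+2,m-c)\ge d\,h_{\mathrm A}(n,m),\qquad\overline\gamma(n-c,m)\le d\,h_{\mathrm A}(n,m)+d\log(9n).$$

Fix $\theta\in(0,1)$ and take $m=3\lfloor\theta u/3\rfloor$ and $n=\lfloor m/\theta\rfloor$. For large $u$ we have $n\ge m+2$, and (3.6) holds for both pairs $(h_{\mathrm L},\varphi_{\mathrm L})$ and $(h_{\mathrm A},\varphi_{\mathrm A})$. Lemma 2.1 and its analogue for $\overline\gamma$ now give the two spectra. ∎
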